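# Langer's nucleation rate at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete two-loop correction to Langer's nucleation rate, statistical and dynamical, in the 1+1 dimensional scalar model where the one-loop rate was recently confirmed on the lattice. For the initial rate out of a thermalized metastable phase, the correction factor is $1+c_{\rm init}T$ with $c_{\rm init}=375\pi^2/4096-167/96\approx-0.836$. This replaces a fitted coefficient by a prediction, which matches the measured rates to about 1%. The key step is an exact solution for the curvature of the boundary of the metastable phase at the critical bubble. The curvature is positive, so escaping trajectories do not return at this order. It also makes the rate fall, within a microscopic time, to a plateau that is independent of the choice of boundary. We obtain the two-loop coefficient of this plateau for every value of the damping. It equals $-1.61$ for conservative evolution and $-2.07$ in the overdamped limit.

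---

*Introduction*— Quantitative theories of thermal escape descend from Kramers' treatment of a Brownian particle in a well [1]. Langer extended it to many degrees of freedom [2]. He wrote the rate of bubble nucleation as the product of a statistical factor, the imaginary part of the metastable free energy, and a dynamical factor, the growth rate of the critical bubble. His formula is the one-loop term of an expansion in the temperature $T$.

The sharpest tests of this formula use a real field on a circle of length $L\gg1$, with

$$
H=\int dx\,\frac{\pi^2}{2}+\Phi[\phi],\qquad
\Phi=\int dx\left(\frac{(\partial_x\phi)^2}{2}+\frac{\phi^2}{2}-\frac{\phi^4}{4}\right). \tag{1}
$$

The mass and coupling have been scaled out, so $T$ is dimensionless. We allow a damping $\gamma\geq0$,

$$
\partial_t\phi=\pi,\qquad \partial_t\pi=-\nabla\Phi-\gamma\pi+\xi , \tag{2}
$$

where $\xi$ is space-time white noise of strength $2\gamma T$. The critical bubbles are the translates of $\pm\phi_{\rm cb}$, with $\phi_{\rm cb}=\sqrt2\,\mathrm{sech}\,x$. Their negative eigenvalue is $-\kappa^2=-3$. With

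$$
\lambda=\sqrt{\kappa^2+\tfrac{\gamma^2}{4}}-\tfrac\gamma2,\qquad \mu=\lambda+\gamma,\qquad \nu=\frac{\gamma}{\lambda+\mu}, \tag{3}
$$

so that $\lambda\mu=\kappa^2$ and $0\le\nu<1$, Langer's rate is [3]

$$
\Gamma_{\rm Langer}(\gamma)=\frac{\lambda}{\kappa}\,L\,\frac6\pi\sqrt{\frac{2}{3\pi T}}\;e^{-4/(3T)} . \tag{4}
$$

Pîrvu, Shkerin and Sibiryakov found rates well below Eq. (4) at $\gamma=0$ and $T\approx0.1$ [3]. Hirvonen and Gould then thermalized the whole metastable phase and measured the rate at the initial instant [4]. They recovered Eq. (4) to about 10%, and fitted the remainder by a factor $1+c_2T$ with $c_2=-0.94(4)$. They proposed a two-loop calculation as the next test.

Gould, Hirvonen, Shkerin and Sibiryakov have since related these rates through the probability of re-crossing the barrier [5]. They separate prompt re-crossings, which are perturbative and give Langer's dynamical factor at leading order, from delayed ones, which are nonperturbative. Recent lattice comparisons in 3+1 dimensions also stop at one loop [6].

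Several ingredients for going further are known. Ekstedt gave Feynman rules for both factors of the rate [7], and Ref. [8] studies higher orders of the statistical factor. For Eq. (1), the imaginary part of the free energy follows from the anharmonic oscillator [9,10]. For a single Brownian particle, the first correction to Kramers' rate is known at any damping [11,12]. We know of no earlier evaluation of the complete order-$T$ correction for the field theory (1).

We carry out that evaluation here, both for the observable of Ref. [4] and for Langer's steady flux at arbitrary damping. The calculation is perturbation theory in $T$. We determine its coefficients and do not prove bounds on the remainder.

*Nucleation*— Two notions of the rate, which agree at one loop when $\gamma=0$, differ at two loops. We define both.

Following Ref. [4], the metastable phase is the basin of attraction of $\phi=0$ under gradient descent, $\partial_\tau\phi=-\nabla\Phi$. Let $\Sigma$ be its boundary. Near the critical bubbles, let $\sigma[\phi]$ be the signed $L^2$ distance to $\Sigma$, positive outside. Let $n=\nabla\sigma$ be the unit normal and $p=n\cdot\pi$ the normal velocity. Angle brackets denote the phase space integral with weight $e^{-H/T}$, divided by the partition function of the metastable phase.

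*Definition:* For $\gamma=0$, the *initial rate* is

$$
\Gamma_{\rm init}=\big\langle\delta(\sigma)\,p\,\theta(p)\,\delta_{\rm NR}\big\rangle , \tag{5}
$$

where $\delta_{\rm NR}$ discards trajectories that come back within a microscopic time. This is the rate measured in Ref. [4]. We write $\Gamma(t)$ for the escape rate of the same initial ensemble at a later time $t$.

*Definition:* For $\gamma\ge0$, the *plateau rate* is

$$
\Gamma_{\rm pl}=\big\langle\delta(\sigma)\,p\,\zeta\big\rangle , \tag{6}
$$

where $\zeta(\phi,\pi)$ is the probability that a trajectory first leaves the barrier region on its outer side.

Equation (6) is the reactive flux [13] with prompt re-crossings included, and is the quantity that Langer's steady-state construction approximates. It is the flux of a conserved current, so it does not change when the dividing surface is deformed [5]. It omits trajectories that fall into the metastable well and later climb out again. These are the delayed re-crossings of Refs. [3,5], and they lie outside perturbation theory.

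*The boundary of the metastable phase*— The fluctuation operator at the bubble is $M=-\partial_x^2+1-6\,\mathrm{sech}^2x$. Its negative mode is $\chi=\frac{\sqrt3}{2}\mathrm{sech}^2x$. Its other modes, labelled $i,j$, are the translation mode with $\omega_0=0$ and a continuum with $\omega_k^2=1+k^2$.

Write $\phi=\phi_{\rm cb}+u\chi+y$ with $y\perp\chi$. To second order, $\Sigma$ is the surface $u=-\frac12y\cdot Ky$, where $K$ is its extrinsic curvature. Invariance under gradient descent requires

$$
\kappa^2K+MK+KM=-C,\qquad C=-3\sqrt6\,\mathrm{sech}^3x , \tag{7}
$$

on the space orthogonal to $\chi$. Hence

$$
K=-\int_0^\infty d\tau\;e^{-\kappa^2\tau}e^{-M\tau}\,C\,e^{-M\tau}>0 . \tag{8}
$$

The metastable phase therefore has a convex boundary at the bubble. A related convexity is known for semilinear heat equations [14].

Equation (7) can be solved in closed form (Sec. II of the supplemental material). In particular,

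$$
\operatorname{tr}K=\frac{15\sqrt6\,\pi}{64},\qquad b\equiv(\operatorname{tr}K)^2=\frac{675\pi^2}{2048}\approx3.253 . \tag{9}
$$

The potential force is tangent to $\Sigma$. At $\gamma=0$, the normal motion close to $\Sigma$ is thus governed by

$$
\ddot\sigma=\kappa^2\sigma+\pi\cdot K\pi+\dots \tag{10}
$$

The last term is a centrifugal force, and by Eq. (8) it always points outwards. It cannot bring back a trajectory that has left. It can, however, repel one that has just entered from outside. This asymmetry separates the initial rate from the plateau rate.

*Results*— Our first result, derived in Secs. I–IV, is the initial rate:

$$
\boxed{\;\frac{\Gamma_{\rm init}}{\Gamma_{\rm Langer}(0)}=1+c_{\rm init}T+O(T^2),\qquad
c_{\rm init}=\frac{375\pi^2}{4096}-\frac{167}{96}\approx-0.836 .\;} \tag{11}
$$

At $T=0.1$ and $L=50$ the comparison with Ref. [4] is as follows.

| | one loop | two loops, Eq. (11) | lattice [4] |
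|---|---|---|---|
| $10^4\,\Gamma_{\rm init}$ | 2.253 | 2.065 | 2.09(4) |

The fit of Ref. [4] over $0.1\le T\le0.12$ gave $c_2=-0.94(4)$, which differs from Eq. (11) by $0.10(4)$. This is 1.1% in the rate, the effect that a three-loop coefficient near $-1$ would have.

The imaginary part of the free energy alone would give the coefficient $-95/96$ [9,10]. That number is also close to the fit, and the present data cannot separate it from Eq. (11) while three-loop terms are unknown. It is not the coefficient of either rate defined above.

Our second result, derived in Sec. IV, is the early time dependence at $\gamma=0$. At fixed $t$,

$$
\frac{\Gamma(t)}{\Gamma_{\rm init}}=1-r(t)\,T+O(T^2),\qquad
r(t)=\frac{297\pi^2}{4096}\tanh^2\frac{\sqrt3\,t}{2}+r_1(t). \tag{12}
$$

The nonnegative term $r_1$ is given by Eq. (S19) and tends to $0.057$, so that $r(\infty)\approx0.773$. The prompt re-crossing probability for the surface $\Sigma$ is therefore $0.773\,T$.

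The rate starts with zero slope, which matters for extrapolations to $t=0$. An unweighted linear fit to the $\tanh^2$ term on $0\le t\le3$, the window of Ref. [4], has an intercept too low by $0.045\,T$. This alone would move the apparent coefficient from $-0.84$ to $-0.88$.

Our third result, derived in Sec. V, is the plateau rate at any damping:

$$
\frac{\Gamma_{\rm pl}}{\Gamma_{\rm Langer}(\gamma)}=1+c_{\rm pl}(\gamma)\,T+O(T^2),
$$

$$
\boxed{\;c_{\rm pl}=\frac b9-\frac{167}{96}-\frac\nu6\left(\frac{63}{10}-b\right)-\nu^2\left[\frac3{10}-\frac b{18}+\frac{2b}{9}\,\frac{1-\nu^2}{9-\nu^2}\right]-\mathcal H-\mathcal R .\;} \tag{13}
$$

The last two terms describe the fluctuating force that the other modes exert on the bubble:

$$
\mathcal H=\frac{1+\nu}{6}\left[\eta\Big(\frac{12}{1+\nu}\Big)-(1-\nu)\,\eta\Big(\frac{12}{1-\nu}\Big)\right], \tag{14}
$$

$$
\eta(m)=\frac{9\pi}{1024}\int_{-\infty}^{\infty}dk\,\frac{(1+k^2)^2(9+k^2)^2\,\mathrm{sech}^2(\pi k/2)}{(4+k^2)(1+k^2+m)}, \tag{15}
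$$

$$
\mathcal R=(1+\nu)\sum_{ij}|K_{ij}|^2\frac{S_{ij}}{\Delta_{ij}} . \tag{16}
$$

Here $S_{ij}=3+\omega_i^2+\omega_j^2$ and $\Delta_{ij}=2\mu^2S_{ij}-9+(\omega_i^2-\omega_j^2)^2$. Sums over the continuum mean $\int dk/2\pi$, and the $K_{ij}$ are the elementary functions in Eq. (S8). Section VI gives the following values.

| $\gamma$ | 0 | 2 | $\infty$ |
|---|---|---|---|
| $c_{\rm pl}$ | $-1.609$ | $-1.788$ | $-2.069$ |

In the overdamped limit, in terms of the trigamma function $\psi'$,

$$
c_{\rm pl}(\infty)=-\frac{103}{48}+\frac{9}{32\sqrt7}\,\psi'\!\left(\frac{1+\sqrt7}{2}\right). \tag{17}
$$

*Conclusions*— The two-loop nucleation rate in the model (1) is now a prediction with no free parameters. It accounts for the 10% gap between Langer's formula and the lattice data of Ref. [4], and leaves a residue of the size expected at three loops.

The initial rate depends on the chosen boundary of the metastable phase at this order. The plateau rate does not, and its coefficient at $\gamma=0$ is almost twice as large. Even with strong damping, Langer's formula has a two-loop correction of about $-20\%$ at $T=0.1$.

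At weak damping and $T\approx0.1$, delayed re-crossings lower the late-time rate much further [3,5]. Our results do not describe that effect, but they fix the perturbative baseline against which it is measured. The method of Ref. [5], which starts trajectories on the dividing surface, could test Eqs. (12) and (13) at temperatures low enough for three-loop terms to be negligible.

The general formulas (S5), (S19) and (S23) do not rely on the special form of the potential. In two or more spatial dimensions, $\operatorname{tr}K$ is ultraviolet divergent, in line with the caution in Ref. [4] about gradient descent in the bare potential. Renormalizing these formulas is the next step towards a two-loop comparison with Ref. [6].

## References

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] J. S. Langer, Ann. Phys. **41**, 108 (1967); **54**, 258 (1969).

[3] D. Pîrvu, A. Shkerin and S. Sibiryakov, arXiv:2407.06263 and arXiv:2408.06411.

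[4] J. Hirvonen and O. Gould, arXiv:2505.22732.

[5] O. Gould, J. Hirvonen, A. Shkerin and S. Sibiryakov, arXiv:2608.00169.

[6] O. Gould, A. Kormu and D. J. Weir, arXiv:2612.15173.

[7] A. Ekstedt, JHEP **08** (2022) 115, arXiv:2201.07331.

[8] L. Gil and J. López Miras, arXiv:2611.20938.

[9] C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).

[10] U. D. Jentschura, A. Surzhykov and J. Zinn-Justin, arXiv:1001.3910, Sec. 4.3.

[11] E. Pollak and P. Talkner, Phys. Rev. E **47**, 922 (1993).

[12] T. Bartsch, F. Revuelta, R. M. Benito and F. Borondo, J. Chem. Phys. **136**, 224510 (2012), arXiv:1205.5255.

[13] D. Chandler, J. Chem. Phys. **68**, 2959 (1978).

[14] P.-L. Lions, J. Differential Equations **53**, 362 (1984).

[15] R. F. Grote and J. T. Hynes, J. Chem. Phys. **73**, 2715 (1980).

---

# Supplemental material

## I. Geometry of the boundary

We regulate the theory by keeping finitely many Fourier modes, which preserves translation invariance. The final mode sums converge, and we evaluate them in the continuum and on the infinite line. The bubbles $\pm\phi_{\rm cb}$ contribute equally, so we expand around the positive one.

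Let $s=\mathrm{sech}\,x$ and $z=\tanh x$. On the bubble, the potential has derivatives $V'''=-6\sqrt2\,s$ and $V''''=-6$. Define

$$
g=\int V'''\chi^3,\qquad g_4=\int V''''\chi^4,\qquad h=V'''\chi^2,\qquad C=V'''\chi,\qquad Q=V''''\chi^2 .
$$

Here $h$ is a vector, and $C$ and $Q$ are multiplication operators. All three are projected orthogonally to $\chi$ when contracted with tangent vectors. Let $G$ be the inverse of $M$ on the continuum, and zero on the two discrete modes.

**Curvature.** Near $\Sigma$, where $u=O(y^2)$, gradient descent reads

$$
\partial_\tau u=\kappa^2u-\tfrac12y\cdot Cy+\dots,\qquad \partial_\tau y=-My+\dots
$$

Requiring that it preserve $u=-\frac12y\cdot Ky$ gives Eq. (7), or $K_{ij}=-C_{ij}/S_{ij}$. The unit normal is $n=(1-\frac12|Ky|^2)\chi+Ky$, up to terms of order $y^2$ orthogonal to $\chi$.

**Normal coordinates.** Write $\phi=\phi_\Sigma+\sigma\,n(\phi_\Sigma)$ with $\phi_\Sigma\in\Sigma$. The volume element is $\det(1+\sigma K)\,d\sigma\,dS$, with $K$ the local curvature. Since $n\cdot\nabla\Phi=0$ on $\Sigma$,

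$$
\Phi=\Phi[\phi_\Sigma]-\tfrac12\Omega^2\sigma^2+\tfrac16g\sigma^3+\tfrac1{24}g_4\sigma^4+\dots, \tag{S1}
$$

where $-\Omega^2$ is the second derivative of $\Phi$ along $n$. The Hessian at $\phi_\Sigma$ is $M+V'''(y+u\chi)+\frac12V''''y^2$, to second order. Contracting it twice with $n$ gives

$$
\Omega^2=\kappa^2-h\cdot y-y\cdot\Big[\tfrac12Q-\tfrac12gK+CK+KC+K(M+\kappa^2)K\Big]y+O(y^3). \tag{S2}
$$

**Surface average.** We average over $\Sigma$ with weight $e^{-\Phi/T}dS$, denoted by $\mathbb E$. As $\Omega^2$ is translation invariant, we may fix the position of the bubble by taking $y$ orthogonal to the zero mode. The Jacobian is proportional to $\int\phi_{\rm cb}'(\phi_{\rm cb}'+y')$, and hence to $1+J\cdot y$ with $J=-\phi_{\rm cb}''/\int\phi_{\rm cb}'^2$. To leading order,

$$
\mathbb E[yy]=TG,\qquad \mathbb E[y]=TY,\qquad Y=G\big[J-\tfrac12V'''G(x,x)\big].
$$

Equation (7) gives $K(M+\kappa^2)K=-KC-K^2M$. Also $\operatorname{tr}(GK^2M)=\operatorname{tr}K^2-|K\psi_0|^2$, where $\psi_0$ is the normalized zero mode. Therefore

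$$
\mathbb E[\Omega^2]=\kappa^2-T\Big[h\cdot Y+\tfrac12\operatorname{tr}GQ-\tfrac g2\operatorname{tr}GK+\operatorname{tr}GCK+|K\psi_0|^2-\operatorname{tr}K^2\Big], \tag{S3}
$$

and $\mathrm{Var}\,\Omega^2=T\,h\cdot Gh$.

**Potential of mean force.** Define $U$ by $\rho(\sigma')=\langle\delta(\sigma-\sigma')\rangle=e^{-U(\sigma')/T}$. For $\sigma=O(\sqrt T)$, the cumulant expansion of Eq. (S1) and the determinant gives

$$
\begin{aligned}
U(\sigma)-U(0)={}&-T\sigma\operatorname{tr}K-\tfrac12\big(\mathbb E[\Omega^2]-T\operatorname{tr}K^2\big)\sigma^2\\
&+\tfrac16g\sigma^3+\tfrac1{24}g_*\sigma^4+O(T^{5/2}),
\end{aligned} \tag{S4}
$$

with $g_*=g_4-3h\cdot Gh$. The terms of order $T^{5/2}$ are odd in $\sigma$ and affect the rates only at relative order $T^2$.

The maximum of $U$ lies at $\sigma_*=-T\operatorname{tr}K/\kappa^2$. There

$$
\begin{aligned}
U(\sigma_*)-U(0)&=\frac{T^2(\operatorname{tr}K)^2}{2\kappa^2},\qquad \kappa_*^2\equiv-U''(\sigma_*)=\kappa^2-AT,\\
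A&=h\cdot Y+\tfrac12\operatorname{tr}GQ-\tfrac g2\operatorname{tr}GK+\operatorname{tr}GCK+|K\psi_0|^2-\frac{g\operatorname{tr}K}{\kappa^2}.
\end{aligned} \tag{S5}
$$

## II. Mode sums

The zero mode is $\psi_0=\sqrt{3/2}\,sz$. With $\alpha=1+k^2$, the continuum modes are

$$
\psi_k=\frac{e^{ikx}}{N_k}\big(2-k^2-3s^2-3ikz\big),\qquad N_k^2=\alpha(\alpha+3). \tag{S6}
$$

The subscript $0$ always refers to the zero mode. All spatial integrals follow from $F_l(q)=\int dx\,e^{iqx}s^l$, using

$$
F_1=\pi\,\mathrm{sech}\frac{\pi q}2,\qquad F_2=\frac{\pi q}{\sinh(\pi q/2)},\qquad F_{l+2}=\frac{l^2+q^2}{l(l+1)}F_l,
$$

and $\int dx\,e^{iqx}s^lz=iqF_l/l$. We also need

$$
\int\frac{dk}{2\pi}\left\{\frac1\alpha,\ \frac1{\alpha^2},\ \frac1{\alpha(\alpha+3)},\ \frac1{\alpha^2(\alpha+3)}\right\}=\left\{\frac12,\ \frac14,\ \frac1{12},\ \frac1{18}\right\}.
$$

The vertices are $g=-45\sqrt6\,\pi/64$, $g_4=-108/35$, $h=-\frac{9\sqrt2}{2}s^5$ and $Q=-\frac92s^4$.

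**Solution for the curvature.** We have $Ms^l=(1-l^2)s^l+(l+3)(l-2)s^{l+2}$. Direct differentiation then shows that

$$
(M+3+\alpha)\big(s^3e^{ikx}\big)=-2N_ks^3\psi_k,\qquad (M+3)(s^2z)=6s^4z .
$$

Equation (7), applied to an eigenmode, says $(M+3+\omega_i^2)K\psi_i=-C\psi_i$ up to a multiple of $\chi$. Its solution is

$$
K\psi_0=\tfrac32s^2z,\qquad K\psi_k=-\frac{3\sqrt6}{2}\,\frac{s^3e^{ikx}}{N_k}+\frac{h_k}{\alpha}\chi, \tag{S7}
$$

where $h_k=\int h\psi_k$. The last term removes the component along $\chi$. With $q=k+k'$ and $D=k-k'$, the matrix elements $K_{ij}=\int\psi_iK\psi_j$ are

$$
\begin{gathered}
K_{00}=\frac{3\sqrt6\,\pi}{32},\qquad |K_{0k}|^2=\frac{9\pi^2}{256}\,\frac{k^4(4+k^2)}{(1+k^2)\sinh^2(\pi k/2)},\\
K_{kk'}=\frac{3\sqrt6\,\pi}{16}\,\frac{(1+q^2)(1+D^2)}{N_kN_{k'}}\,\mathrm{sech}\frac{\pi q}{2}.
\end{gathered} \tag{S8}
$$

Orthogonality of $K\psi_k$ to $\chi$ fixes

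$$
|h_k|^2=\frac{9\pi^2}{512}\,\frac{\alpha^3(\alpha+8)^2}{\alpha+3}\,\mathrm{sech}^2\frac{\pi k}2 . \tag{S9}
$$

The trace of the curvature is

$$
\operatorname{tr}K=K_{00}+\int\frac{dk}{2\pi}K_{k,-k}=\frac{3\sqrt6\,\pi}{32}+\frac{3\sqrt6\,\pi}{16}\cdot\frac34=-\frac g3 .
$$

This is Eq. (9), and it shows that $g^2=9b$. From Eq. (S7), $|K\psi_0|^2=3/5$.

**Terms with $h$ and $Q$.** Since $|\psi_k|^2=1-3s^2/\alpha+9s^4/N_k^2$,

$$
G(x,x)=\tfrac12-\tfrac34s^2+\tfrac12s^4 .
$$

With $J=-\frac{3\sqrt2}{4}(s-2s^3)$, this gives $Y=\frac{3\sqrt2}{4}G(s-s^3+2s^5)$. The identity $M(s^3-2s)=6s^5$ gives

$$
Gh=\tfrac{3\sqrt2}{4}(2s-s^3)+\tfrac g3\chi .
$$

Integrating the resulting powers of $s$,

$$
\begin{aligned}
h\cdot Gh&=3b-\frac{288}{35}, & |Gh|^2&=\frac{21}5-b,\\
h\cdot Y&=\frac{138}{35}-\frac{6b}5, & \operatorname{tr}GQ&=-\frac{51}{35}.
\end{aligned} \tag{S10}
$$

**Terms with $K$ and $G$.** The first term of $K\psi_k$ in Eq. (S7) leads to the density

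$$
-\frac{3\sqrt6}2\,s^3\int\frac{dk}{2\pi}\,\frac{e^{ikx}\psi_k^*(x)}{\alpha N_k}
=-\frac{3\sqrt6}2\,s^3\left(\frac{3-3s^2}{18}-\frac1{12}\right)=\frac{\sqrt6}{8}(2s^5-s^3).
$$

Its integral is $\operatorname{tr}GK$. Its integral against $C$ is $-12/7$. The second term of $K\psi_k$ drops out of $\operatorname{tr}GK$ and adds $|Gh|^2$ to $\operatorname{tr}GCK$. Hence

$$
\operatorname{tr}GK=\frac{\sqrt6\,\pi}{32},\qquad \operatorname{tr}GCK=\frac{87}{35}-b . \tag{S11}
$$

Inserting these results in Eqs. (S4) and (S5),

$$
A=\Big(\frac{138}{35}-\frac{6b}5\Big)-\frac{51}{70}+\frac b5+\Big(\frac{87}{35}-b\Big)+\frac35+b=\frac{63}{10}-b, \tag{S12}
$$

$$
g_*=\frac{108}5-9b,\qquad W\equiv\frac{g_*}{8\kappa^4}+\frac{5g^2}{24\kappa^6}=\frac3{10}-\frac b{18}. \tag{S13}
$$

## III. Equilibrium flux

Because $|\nabla\sigma|=1$, the velocity $p$ is Gaussian with variance $T$ at every $\phi$. The outward equilibrium flux through the level set $\sigma$ is therefore $\sqrt{T/2\pi}\,\rho(\sigma)$. Call this flux $\Gamma_\Sigma$ at $\sigma=0$ and $\Gamma_*$ at $\sigma=\sigma_*$.

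Equation (S5) fixes the shape of $\rho$. To fix its normalization, consider the saddle-point expansion of the partition function around the bubbles, with $\sigma$ integrated in the imaginary direction:

$$
I=\int_{-\infty}^{\infty}dv\;\rho(\sigma_*+iv)=\rho(\sigma_*)\frac{\sqrt{2\pi T}}{\kappa_*}\big[1-WT+O(T^2)\big]. \tag{S14}
$$

As usual, $I$ is twice the magnitude of the imaginary part of the logarithm of the partition function [2]. After rescaling $\phi$ by $\sqrt T$, that partition function is $\operatorname{tr}e^{-L\hat H}$, with $\hat H=\frac12\hat P^2+\frac12\hat X^2-\frac T4\hat X^4$. Thus $I=2L|\mathrm{Im}\,E_0|$, where $E_0$ is the lowest resonance of $\hat H$.

We use the known result [9,10] that, for the potential $\frac12X^2-aX^4$ with $a\to0^+$,

$$
|\mathrm{Im}\,E_0|=\sqrt{\frac{2}{\pi a}}\;e^{-1/(3a)}\left[1-\frac{95}{24}a+O(a^2)\right]. \tag{S15}
$$

Setting $a=T/4$ gives

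$$
\frac{\kappa I}{2\pi}=\Gamma_{\rm Langer}(0)\left[1-\frac{95}{96}T+O(T^2)\right].
$$

Comparing with Eq. (S14), to order $T$,

$$
\frac{\Gamma_*}{\Gamma_{\rm Langer}(0)}=1+T\left(-\frac{95}{96}-\frac A6+W\right)=1+T\left(\frac b9-\frac{167}{96}\right). \tag{S16}
$$

By Eq. (S5), $\Gamma_\Sigma=\Gamma_*(1+bT/6)$, so

$$
\frac{\Gamma_\Sigma}{\Gamma_{\rm Langer}(0)}=1+T\left(\frac{5b}{18}-\frac{167}{96}\right). \tag{S17}
$$

## IV. Conservative dynamics

At $\gamma=0$, differentiating $\sigma$ twice gives the exact equation

$$
\ddot\sigma=-n\cdot\nabla\Phi+\pi\cdot(\nabla\nabla\sigma)\pi .
$$

A typical crossing has $p=O(\sqrt T)$, while the nonlinear forces are $O(T)$. Only crossings with $p=O(T)$ can re-cross promptly, and they carry a fraction $O(T)$ of the flux. It is therefore enough to treat them at leading order.

For these crossings $\sigma=O(T)$ over microscopic times. By Eq. (S1),

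$$
\ddot\sigma=\kappa^2\sigma+\mathcal F(t)+O(T^{3/2}),\qquad \mathcal F=\pi\cdot K\pi\geq0 ,
$$

where the tangential modes oscillate freely with thermal initial data. Starting from $\sigma=0$,

$$
\sigma(t)=\frac{\sinh\kappa t}{\kappa}\,\big[p+v(t)\big],\qquad v(t)=\int_0^tdt'\,w_t(t')\,\mathcal F(t')\geq0, \tag{S18}
$$

with $w_t(t')=\sinh\kappa(t-t')/\sinh\kappa t$.

An outgoing trajectory has $p>0$, so it does not return. The neglected force can reverse only crossings with $p=O(T^{3/2})$, which carry a fraction $O(T^2)$ of the flux. Hence $\Gamma_{\rm init}=\Gamma_\Sigma[1+O(T^2)]$, and Eq. (S17) gives Eq. (11).

Next consider an outward crossing with speed $p$ at time $t$. By Liouville's theorem, it has its equilibrium weight if the trajectory was inside at time zero, and zero weight otherwise. Running Eq. (S18) backwards, the trajectory was inside exactly when $p>v(t)$. Integrating $p\,e^{-p^2/2T}$ above this critical velocity, as in Ref. [12], gives

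$$
\Gamma(t)=\Gamma_{\rm init}\,\mathbb E\big[e^{-v(t)^2/2T}\big].
$$

Expanding the exponential and using Wick's theorem for the tangential momenta,

$$
\begin{aligned}
r(t)={}&\frac{(\operatorname{tr}K)^2}{2\kappa^2}\tanh^2\frac{\kappa t}2\\
&+\sum_{ij}|K_{ij}|^2\int_0^t\!\!\int_0^t dt_1\,dt_2\;w_t(t_1)w_t(t_2)\cos(\omega_it_{12})\cos(\omega_jt_{12}),
\end{aligned} \tag{S19}
$$

where $t_{12}=t_1-t_2$. Every term in the sum is nonnegative. The term $i=j=0$ equals $(K_{00}^2/3)\tanh^2(\kappa t/2)$, and $b/6+K_{00}^2/3=297\pi^2/4096$. The remaining terms define $r_1$ in Eq. (12).

As $t\to\infty$, $w_t(t')\to e^{-\kappa t'}$, and the sum tends to Eq. (16) with $\nu=0$ and $\mu=\kappa$. Equation (S18) also gives $\zeta=\theta(p+v(\infty))$, so this limit is the plateau rate (6). Thus

$$
c_{\rm pl}(0)=c_{\rm init}-\frac b6-\mathcal R\big|_{\gamma=0}. \tag{S20}
$$

## V. Damped dynamics

We split the force on $\sigma$ into its mean and a fluctuating part, in the spirit of Ref. [15]. The mean defines a one-particle problem with a known solution. The fluctuations enter at second order.

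**Reduction to one particle.** The generator of Eq. (2) is

$$
\mathcal L=\pi\cdot\nabla_\phi-\nabla\Phi\cdot\nabla_\pi+\gamma\big(T\nabla_\pi^2-\pi\cdot\nabla_\pi\big),
$$

and $\mathcal L\zeta=0$. Since $|\nabla\sigma|=1$, any function $f(\sigma,p)$ obeys

$$
\mathcal Lf=\big[p\,\partial_\sigma-(U'+\gamma p)\,\partial_p+\gamma T\partial_p^2\big]f+\epsilon\,\partial_pf ,
$$

where

$$
\epsilon=-n\cdot\nabla\Phi+\pi\cdot(\nabla\nabla\sigma)\pi+U'(\sigma).
$$

The force $\epsilon$ is even in $\pi$, and it does not depend on $p$ because $(\nabla\nabla\sigma)n=0$. Its equilibrium mean at fixed $\sigma$ and $p$ vanishes, because the mean of $-n\cdot\nabla\Phi+T\nabla^2\sigma$ is $T\rho'/\rho=-U'$. At leading order,

$$
\epsilon=-\sigma\,h\cdot y+\big(\pi\cdot K\pi-T\operatorname{tr}K\big). \tag{S21}
$$

Take $f$ to be the analogue of $\zeta$ for a particle in the potential $U$, whose plateau rate is $\Gamma_1=\langle\delta(\sigma)pf\rangle$. Then $e=f-\zeta$ satisfies $\mathcal Le=R$, with $R=\epsilon\,\partial_pf$.

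Let a dagger denote $\pi\to-\pi$. Detailed balance reads $\langle a_1^\dagger\mathcal La_2\rangle=\langle a_2^\dagger\mathcal La_1\rangle$. Since $\mathcal L\theta(\sigma)=p\,\delta(\sigma)$ is odd under the dagger,

$$
\Gamma_{\rm pl}-\Gamma_1=\langle e^\dagger\mathcal L\theta\rangle=\langle e^\dagger R\rangle-\langle(f-\theta)^\dagger R\rangle .
$$

The last term vanishes, since it is $\epsilon$ times a function of $\sigma$ and $p$. Solving for $e$ gives

$$
\Gamma_{\rm pl}=\Gamma_1-\int_0^\infty dt\,\big\langle R^\dagger e^{t\mathcal L}R\big\rangle . \tag{S22}
$$

We check below that the integration by parts leaves no boundary term.

**The fluctuating force.** The last term of Eq. (S22) is already of relative order $T$, so we evaluate it with the linearized generator $\mathcal L_0$. The pair $(\sigma,p)$ then decouples from the tangential modes. The combination $w=p+\mu\sigma$ obeys $\mathcal L_0w=\lambda w$, and

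$$
\partial_pf=\varphi(w)\equiv\sqrt{\frac{\lambda}{2\pi\gamma T}}\;e^{-\lambda w^2/(2\gamma T)},\qquad \mathcal L_0\varphi=-\lambda\varphi .
$$

It follows that

$$
e^{t\mathcal L_0}(\varphi\,\epsilon)=e^{-\lambda t}\varphi\;e^{t\tilde{\mathcal L}}\epsilon,\qquad \tilde{\mathcal L}=\mathcal L_0-2\lambda w\,\partial_p .
$$

In particular, $e$ is $\varphi$ times a polynomial. The product $e^{-H/T}\varphi$ decays as a Gaussian away from the line $p=-\lambda\sigma$. Along that line $w^\dagger=(\lambda+\mu)\sigma$, so $(f-\theta)^\dagger$ decays as a Gaussian. This rules out boundary terms.

Under $\tilde{\mathcal L}$, the coordinate $\sigma$ is a stable oscillator with frequency $\kappa$, friction $\lambda+\mu$ and unchanged noise. Its decay rates are $\lambda$ and $\mu$. Its stationary weight is exactly the one appearing in Eq. (S22):

$$
e^{-(p^2-\kappa^2\sigma^2)/2T}\varphi(w)\varphi(w^\dagger)=\frac{\lambda}{2\pi\gamma T}\exp\left[-\frac{(\lambda+\mu)(p^2+\kappa^2\sigma^2)}{2\gamma T}\right].
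$$

The integral of this weight over $\sigma$ and $p$ is $\lambda/[\kappa(\lambda+\mu)]$. In the same normalization, $\Gamma_1=T\lambda/\kappa$ at leading order [1]. Therefore

$$
\frac{\Gamma_{\rm pl}}{\Gamma_1}=1-\frac{1}{T(\lambda+\mu)}\int_0^\infty dt\,e^{-\lambda t}\,\tilde{\mathbb E}\big[\epsilon(t)\epsilon(0)\big]+O(T^2), \tag{S23}
$$

where $\tilde{\mathbb E}$ is the stationary Gaussian average under $\tilde{\mathcal L}$.

With $\tilde\omega_i^2=\omega_i^2-\gamma^2/4$, the required correlators are

$$
\begin{aligned}
\tilde{\mathbb E}[\sigma(t)\sigma(0)]&=T\,\frac{\mu e^{-\lambda t}-\lambda e^{-\mu t}}{\kappa^2(\lambda+\mu)},\\
\int_0^\infty dt\,e^{-\ell t}\,\tilde{\mathbb E}[y_i(t)y_i(0)]&=\frac{T\,(\ell+\gamma)}{\omega_i^2(\ell^2+\gamma\ell+\omega_i^2)},\\
\tilde{\mathbb E}[\pi_i(t)\pi_i(0)]&=T\,v_i(t),\qquad v_i=e^{-\gamma t/2}\Big(\cos\tilde\omega_it-\frac{\gamma}{2\tilde\omega_i}\sin\tilde\omega_it\Big).
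\end{aligned}
$$

The zero mode enters only through its momentum, since $h_0=0$ by parity. The two terms of Eq. (S21) are uncorrelated.

The first term requires the Laplace transform at $\ell=2\lambda$ and $\ell=\lambda+\mu$. We use $\lambda(\lambda+\mu)=2\kappa^2/(1+\nu)$ and $\mu(\lambda+\mu)=2\kappa^2/(1-\nu)$. Its contribution to Eq. (S23) is $-T\mathcal H$, with

$$
\mathcal H=\frac{1+\nu}{2\kappa^2}\int\frac{dk}{2\pi}\frac{|h_k|^2}{\omega_k^2}\left[\frac1{\omega_k^2+4\kappa^2/(1+\nu)}-\frac{1-\nu}{\omega_k^2+4\kappa^2/(1-\nu)}\right].
$$

By Eq. (S9), this is Eqs. (14) and (15).

The second term has correlator $2T^2\sum_{ij}|K_{ij}|^2v_iv_j$. Elementary integration gives

$$
\int_0^\infty dt\,e^{-\lambda t}v_iv_j=\frac{\mu\,(\mu^2-\gamma\mu+\omega_i^2+\omega_j^2)}{(\mu^2+\tilde\omega_i^2+\tilde\omega_j^2)^2-4\tilde\omega_i^2\tilde\omega_j^2}=\frac{\mu S_{ij}}{\Delta_{ij}} .
$$

As $2\mu/(\lambda+\mu)=1+\nu$, its contribution is $-T\mathcal R$, with $\mathcal R$ as in Eq. (16).

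**The one-particle rate.** We use the result of Refs. [11,12], written in our variables. Take a particle of unit mass with damping $\gamma$, on a barrier

$$
-\tfrac12\kappa_*^2X^2+\tfrac16gX^3+\tfrac1{24}g_*X^4 .
$$

The ratio of its plateau rate to the equilibrium flux through the top is

$$
\frac{\Gamma_1}{\Gamma_*}=\frac{\lambda_*}{\kappa_*}\left\{1-T\nu^2\left[\frac{g_*}{8\kappa^4}+\frac{g^2}{24\kappa^6}\Big(5+16\,\frac{1-\nu^2}{9-\nu^2}\Big)\right]+O(T^2)\right\}. \tag{S24}
$$

Here $\lambda_*$ is given by Eq. (3) with $\kappa\to\kappa_*$. In the order-$T$ term the difference between $\kappa_*$ and $\kappa$ is immaterial.

From $\kappa_*^2=\kappa^2-AT$ we get $\lambda_*/\kappa_*=(\lambda/\kappa)(1-\nu AT/6)$. The square bracket in Eq. (S24) equals

$$
W+\frac{2b}{9}\,\frac{1-\nu^2}{9-\nu^2}.
$$

Multiplying Eqs. (S16), (S23) and (S24) gives Eq. (13). Its limit as $\gamma\to0$ agrees with Eq. (S20), which was obtained by a separate argument.

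## VI. Evaluation and checks

All numbers below were obtained by hand. Let an overline denote the average over $k$ with weight $\frac\pi4\mathrm{sech}^2(\pi k/2)$. Then

$$
\overline\alpha=\frac43,\qquad \overline{\alpha^2}=\frac{32}{15},\qquad \overline{(k^2+c^2)^{-1}}=\frac1{2c}\,\psi'\Big(\frac{1+c}2\Big).
$$

These formulas evaluate $\eta(m)$ by partial fractions.

**Overdamped limit.** Since $S_{ij}/\Delta_{ij}\le1/(2\mu^2-3)$, we have $\mathcal R\to0$. Also $\mathcal H\to\eta(6)/3$, where

$$
\begin{aligned}
\frac{\eta(6)}3&=\frac3{256}\;\overline{\Big(\alpha^2+7\alpha-17+\frac{75}{\alpha+3}-\frac{48}{\alpha+6}\Big)}\\
&=\frac b3-\frac{151}{160}-\frac{9}{32\sqrt7}\,\psi'\Big(\frac{1+\sqrt7}2\Big).
\end{aligned}
$$

In Eq. (13) the terms proportional to $b$ cancel, leaving Eq. (17).

**Finite damping.** Separating the zero mode in Eq. (16),

$$
\frac{\mathcal R}{1+\nu}=\frac{K_{00}^2}{2\mu^2-3}+2\int\frac{dk}{2\pi}\frac{|K_{0k}|^2}{k^2+2\mu^2-2}+\frac{27}{64}\,\overline{(1+q^2)^2\mathcal J(q)}, \tag{S25}
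$$

where the overline now averages over $q$, and

$$
\mathcal J(q)=\int\frac{dD}{8\pi}\,\frac{(1+D^2)^2}{N_k^2N_{k'}^2}\;\frac{10+q^2+D^2}{(q^2+\mu^2)(D^2+\mu^2)-(\mu^2-1)(\mu^2-9)} .
$$

The integrand of $\mathcal J$ is rational, and residues give the following values.

| | $q=0$ | $q=1$ | $q=2$ | $q=3$ |
|---|---|---|---|---|
| $\mathcal J$ at $\gamma=0$ | 0.03902 | 0.03142 | 0.01996 | 0.01248 |
| $\mathcal J$ at $\gamma=2$ | 0.01157 | 0.01055 | 0.00854 | 0.00664 |

The remaining integrand is analytic for $|\mathrm{Im}\,q|<\sqrt3$ and decays exponentially, so the trapezoidal rule with unit step suffices. The same rule reproduces $\overline{(1+q^2)^2}=32/15$ to $10^{-5}$. Points with $|q|\ge4$ add less than $10^{-4}$ to Eq. (S25).

At $\gamma=0$, $\mathcal H=0$. The first two terms of Eq. (S25) sum to $3/8-9\pi^2/512=0.2015$, and the third is $0.0289$. Hence $\mathcal R=0.2304$, $r(\infty)=0.773$ and $c_{\rm pl}(0)=-1.609$.

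At $\gamma=2$, $\mu=3$ and $\nu=1/2$. The three terms of Eq. (S25) are $0.0347$, $0.0088$ and $0.0095$, so $\mathcal R=0.0795$. Further, $\eta(8)=0.1518$ and $\eta(24)=0.0583$, so $\mathcal H=0.0306$. Hence $c_{\rm pl}(2)=-1.788$.

**Translation invariance.** A shifted bubble has $y=\varepsilon\phi_{\rm cb}'+\frac12\varepsilon^2\phi_{\rm cb}''$, projected orthogonally to $\chi$. It must leave Eq. (S2) unchanged. At order $\varepsilon^2$, the term $h\cdot y$ equals

$$
\frac{24}{7}-\frac{135\pi^2}{512},
$$

and the quadratic form equals

$$
\frac43\left(-\frac{18}{35}+\frac{405\pi^2}{2048}-\frac{72}{35}\right).
$$

The two cancel, as required.
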